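\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{dec}[defn]{Decision problem}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\bi}{\leftrightarrow}
\newcommand{\hd}{\mathrel{{*}\!\!\rightarrow}}
\newcommand{\conn}{\rightsquigarrow}

\title{Sharp sparsity thresholds for Markov equivalence of\\ local independence graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local independences of a partially observed stochastic process can be
represented by a directed mixed graph (DMG). Mogensen showed that it is
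coNP-complete to decide whether two DMGs are Markov equivalent, and that this
remains so for $m$-sparse DMGs when $m\geq16$.

We determine the complexity for every $m$. The problem is solvable in
polynomial time for $m\leq3$ and is coNP-complete for $m\geq4$. If all loops are
present, hardness begins at exactly $m=5$. If the graphs differ by a single
directed edge, it begins at exactly $m=6$. The proofs rest on a characterization
of Markov equivalence by districts of ancestral sets. The same approach decides
$k$-weak equivalence of DMGs with $n$ nodes and outdegree at most $d\geq3$ in
time $(d-2)^kn^{O(1)}$. Without a degree bound, $k$-weak equivalence is
coW[1]-hard.
\end{abstract}

\section{Introduction}

Local independence expresses that the past of one coordinate of a stochastic
process is of no help in predicting the immediate future of another, once the
past of some further coordinates is known \citep{schweder1970}. The relation is
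asymmetric, and it can be represented by graphs with directed cycles
\citep{didelez2008}. When some coordinates are unobserved, the appropriate
graphs are directed mixed graphs (DMGs), read by means of $\mu$-separation
\citep{MH2020}. Graphs with the same separations are Markov equivalent, and tests
of local independence cannot tell them apart.

For symmetric separation criteria, Markov equivalence can be decided in
polynomial time in maximal ancestral graphs \citep{ali2009}, in acyclic directed
mixed graphs \citep{hu2020}, and in directed graphs with cycles
\citep{richardson1997,claassen2023}. Local independence behaves differently.
\citet{MH2020} proved that each Markov equivalence class of DMGs has a greatest
element, but deciding equivalence is coNP-complete, both for DMGs
\citep{mogensen2020thesis} and for the related directed correlation graphs
\citep{MH2022}. \citet{mogensen2023} showed that hardness persists in $m$-sparse
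DMGs for $m\geq16$, where $m$ bounds the number of nodes that cannot be
separated from a given node. He also introduced $k$-weak equivalence, which only
uses conditioning sets of size at most $k$. He showed that its classes have
greatest elements and that it can be decided in time $n^{O(k)}$. Later work has
found greatest elements for other asymmetric criteria
\citep{manten2025,kempf2026}. To our knowledge, neither the bound $16$ nor the
running time $n^{O(k)}$ has been improved.

We find the exact point at which hardness begins. Markov equivalence of
$m$-sparse DMGs is decidable in polynomial time for $m\leq3$ and is coNP-complete
for $m\geq4$. A loop makes a node inseparable from itself, and for DMGs with all
loops the threshold is $5$. Mogensen's theorem concerns pairs of graphs that
differ by one bidirected or one directed edge, and we settle both versions. The
first has the thresholds just stated, while the second has threshold $6$
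(Theorem~\ref{thm:main}). We also classify all bounds on indegree and outdegree.
Finally, we show that sparsity does help with $k$-weak equivalence: this problem
is fixed-parameter tractable when the outdegree is bounded, and coW[1]-hard in
general.

Section~\ref{sec:graphs} fixes the terminology, and Section~\ref{sec:char}
characterizes Markov equivalence. The thresholds are established in
Section~\ref{sec:hard}. Weak equivalence is the subject of
Section~\ref{sec:weak}, and Section~\ref{sec:disc} contains closing remarks. Two
lemmas are proved in the appendix.

\section{Local independence and graphs}
\label{sec:graphs}

The nodes of a local independence graph are the coordinates of a process, and
global Markov properties turn $\mu$-separations into local independences
\citep{didelez2008,MH2020}. Our results are about the graphs only, so they apply
to any class of processes for which such a property holds.

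\subsection{Graphs}

A \emph{directed mixed graph} $\G=(V,E)$ has $n=|V|$ nodes, directed edges
$\alpha\to\beta$, and bidirected edges $\alpha\bi\beta$. Directed cycles and loops
are allowed, and two nodes may be joined by several edges of different kinds. We
write $\alpha\hd\beta$ if $\alpha\to\beta$ or $\alpha\bi\beta$. These edges have a
\emph{head} at $\beta$, and $\alpha\to\beta$ has a \emph{tail} at $\alpha$. We write
$\alpha\rightleftarrows\beta$ if both directed edges are present.

For $\alpha\neq\beta$, we call $\alpha$ a \emph{parent} of $\beta$ and $\beta$ a
\emph{child} of $\alpha$ if $\alpha\to\beta$, and we call them \emph{siblings} if
$\alpha\bi\beta$. The \emph{indegree} of $\beta$ is the number of $\alpha\neq\beta$
with $\alpha\hd\beta$, and its \emph{outdegree} is the number of $\alpha\neq\beta$
with $\beta\hd\alpha$. Thus loops do not count towards degrees. The set $\an(C)$
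of \emph{ancestors} of $C$ consists of the nodes with a directed path, possibly
trivial, to $C$. We abbreviate $\an(\{\alpha,\beta\})$ to $\an(\alpha,\beta)$. A set
$A$ is \emph{ancestral} if $\an(A)=A$.

An occurrence of a node in the interior of a walk is a \emph{collider} if both
adjacent edges have a head there, and a \emph{noncollider} otherwise. A
\emph{trek} is a nontrivial walk without colliders.

\begin{defn}[$\mu$-separation, \citealp{MH2020}]
A nontrivial walk from $\alpha$ to $\beta$ is \emph{$\mu$-connecting given $C$} if
$\alpha\notin C$, it ends with a head at $\beta$, its colliders are in $\an(C)$, and
its noncolliders are outside $C$. We write $\alpha\conn_C\beta$ if there is such a
walk. Otherwise $\beta$ is \emph{$\mu$-separated} from $\alpha$ given $C$.
\end{defn}

If $\alpha\conn_C\beta$, there is a connecting walk whose colliders are all in $C$.
Indeed, at each collider one can follow a shortest directed path to $C$ and
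return along it.

\subsection{Independence models and sparsity}

Let $\I(\G)$ be the set of triples $(\alpha,\beta,C)$ with
$\alpha\not\conn_C\beta$. Separation of sets is defined node by node, so these
triples carry all the information. Two DMGs on $V$ are \emph{Markov equivalent}
if they have the same triples, and \emph{$k$-weakly equivalent} if they have the
same triples with $|C|\leq k$.

We say that $\beta$ is \emph{inseparable} from $\alpha$ if $\alpha\conn_C\beta$ for
all $C\subseteq V\setminus\{\alpha\}$. In that case we write $\alpha\in\In(\beta)$ and
$\beta\in\Out(\alpha)$. This holds whenever $\alpha\hd\beta$, also when
$\alpha=\beta$.

\begin{defn}[$m$-sparsity, \citealp{mogensen2023}]
A DMG is \emph{$m$-sparse} if $|\In(\beta)|\leq m$ and $|\Out(\beta)|\leq m$ for
every node $\beta$.
\end{defn}

All degrees in an $m$-sparse DMG are at most $m$. They are at most $m-1$ if every
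node has a loop.

\subsection{Districts}

Let $A$ be ancestral and $\beta\in A$. The \emph{district} $\dis_A(\beta)$ consists of
the nodes joined to $\beta$ by a bidirected path, possibly trivial, inside $A$.
Put
\[
\partial_A(\beta)=\{\alpha\in A:\ \alpha\hd\delta\text{ for some }\delta\in\dis_A(\beta)\}.
\]
Note that $\dis_A(\beta)\subseteq\partial_A(\beta)\cup\{\beta\}$. The \emph{augmented
graph} $\G_A^a$ is the undirected graph on $A$ obtained by making
$\partial_A(\delta)\cup\{\delta\}$ a clique for each $\delta\in A$.

For $\alpha\in A$ and $C\subseteq A\setminus\{\alpha\}$, we say that $C$ \emph{cuts
$\beta$ from $\alpha$ in $A$} if every path in $\G_A^a$ from $\alpha$ to
$\partial_A(\beta)$ meets $C$. Trivial paths are included, so this implies
$\alpha\notin\partial_A(\beta)$. Districts, the sets $\partial_A$, and augmented graphs
all grow with $A$. Hence, if $C$ cuts $\beta$ from $\alpha$ in $A$, then $C\cap A'$
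does so in every ancestral $A'\subseteq A$ containing $\alpha$ and $\beta$.

The next lemma is a form of the augmentation and inducing path criteria of
\citet{MH2020}. A proof is included in the appendix.

\begin{lem}\label{lem:aug}
Let $A$ be ancestral, $\alpha,\beta\in A$, and $C\subseteq A\setminus\{\alpha\}$.
\begin{itemize}
\item[(a)] If $C$ cuts $\beta$ from $\alpha$ in $A$, then $\alpha\not\conn_C\beta$. The
converse holds when $A=\an(C\cup\{\alpha,\beta\})$.
\item[(b)] $\alpha\conn_{A\setminus\{\alpha\}}\beta$ if and only if
$\alpha\in\partial_A(\beta)$.
\item[(c)] $\alpha\in\In(\beta)$ if and only if
$\alpha\in\partial_{\an(\alpha,\beta)}(\beta)$.
\end{itemize}
\end{lem}

In particular, $\mu$-separation and $m$-sparsity can be checked in polynomial
time.

\section{A characterization of Markov equivalence}
\label{sec:char}

Consider an ordered pair $(\G,\Hh)$ of DMGs on $V$. Unless we say otherwise,
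edges, ancestors, districts, cuts, and the sets $\partial_A$, $\In$, $\Out$ refer to
$\G$. An \emph{$A$-trek} is a trek in $\Hh$ with endpoints in $A$ and all interior
nodes outside $A$. We write $u\hd_Av$ if some $A$-trek from $u$ to $v$ has a head
at $v$, and $u\bi_Av$ if some such trek has heads at both ends. These relations
describe the latent projection of $\Hh$ on $A$, and a graph search decides them.
They are preserved when $A$ is replaced by a subset containing $u$ and $v$.

\begin{defn}[Compatible pair]
The pair $(\G,\Hh)$ is \emph{compatible} if the following hold for every
ancestral set $A$ and all $u,v\in A$.
\begin{itemize}
\item[(E1)] If $u\hd_Av$, then $u\in\partial_A(v)$.
\item[(E2)] If $u\bi_Av$, then $\partial_A(u)=\partial_A(v)$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:char}
$\G$ and $\Hh$ are Markov equivalent if and only if $(\G,\Hh)$ and $(\Hh,\G)$ are
both compatible. If $\G$ is a subgraph of $\Hh$, they are Markov equivalent if and
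only if $(\G,\Hh)$ is compatible.
\end{thm}

The use of districts of ancestral sets follows the ordered local Markov property
of \citet{richardson2003}. The theorem is also related to the characterization
by collider paths that \citet{MH2022} give for directed correlation graphs. We
first locate a disagreement between two graphs at a single trek.

\begin{lem}\label{lem:local}
Suppose that $\alpha\conn_C\beta$ holds in $\Hh$ but not in $\G$, and let
$A=\an(C\cup\{\alpha,\beta\})$. There are $\gamma\in A\setminus C$ and $u,v\in A$ such
that $C$ cuts $v$ from $\gamma$ in $A$ and one of the following holds:
\begin{itemize}
\item[(1)] $\gamma=u$ and $u\hd_Av$;
\item[(2)] $u\in C$, $\gamma\in\partial_A(u)$, and $u\bi_Av$.
\end{itemize}
\end{lem}

\begin{proof}
Assume that there is no such triple $(\gamma,u,v)$. Let $R$ be the component of
$\alpha$ in $\G_A^a-C$. Take a connecting walk in $\Hh$ with all colliders in $C$.
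Its successive visits $\alpha=u_0,\ldots,u_l=\beta$ to $A$ divide it into $A$-treks.
We show by induction that $u_i\in R\cup C$, and that $\partial_A(u_i)$ meets $R$ if
the walk arrives at $u_i$ with a head. This is clear for $i=0$.

Suppose it holds for some $i<l$. If $u_i\in C$, then $u_i$ is a collider. In any
case the clique $\partial_A(u_i)\cup\{u_i\}$ therefore meets $R$, and so it is
contained in $R\cup C$.

Assume that the next trek has a head at $u_{i+1}$. Put $\gamma=u_i$ if $u_i\in R$,
and otherwise choose $\gamma\in\partial_A(u_i)\cap R$. Then $(\gamma,u_i,u_{i+1})$
satisfies (1) or (2), so $C$ does not cut $u_{i+1}$ from $\gamma$. Hence
$\partial_A(u_{i+1})$ meets $R$, and $u_{i+1}\in R\cup C$.

If the trek has a tail at $u_{i+1}$, then $u_{i+1}\notin C$ and the trek has a
head at $u_i$. Now $(u_{i+1},u_{i+1},u_i)$ satisfies (1). Thus a path in
$\G_A^a-C$ joins $u_{i+1}$ to $\partial_A(u_i)\setminus C\subseteq R$, and
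$u_{i+1}\in R$.

It follows that $\partial_A(\beta)$ meets $R$. By Lemma~\ref{lem:aug}(a),
$\alpha\conn_C\beta$ in $\G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
In Lemma~\ref{lem:local} we have $\gamma\notin\partial_A(v)$, so (1) violates (E1)
and (2) violates (E2). Compatibility of $(\G,\Hh)$ therefore gives
$\I(\G)\subseteq\I(\Hh)$. The opposite inclusion holds if $(\Hh,\G)$ is compatible,
and also if $\G$ is a subgraph of $\Hh$.

Conversely, let the graphs be Markov equivalent. If $u\hd_Av$, then
$u\conn_{A\setminus\{u\}}v$ in $\Hh$ and hence in $\G$. Lemma~\ref{lem:aug}(b) gives
(E1). Next let $u\bi_Av$ and $\gamma\in\partial_A(u)$. If $\gamma=u$, then
$\gamma\in\partial_A(v)$ by (E1). Otherwise put $C=A\setminus\{\gamma\}$. We have
$\gamma\conn_Cu$ in $\G$ and hence in $\Hh$. Since $u\in C$, appending the trek gives
$\gamma\conn_Cv$ in $\Hh$ and hence in $\G$. So $\gamma\in\partial_A(v)$, and (E2)
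follows by symmetry.
\end{proof}

A trek that is a single edge of $\G$ never violates (E1) or (E2). Moreover, if
(E1) fails, it fails for $A=\an(u,v)$. Condition (E1) can thus be checked in
polynomial time, and all the difficulty lies in (E2).

\section{Hardness of sparse local independence graphs}
\label{sec:hard}

We consider the three sparse problems of \citet{mogensen2023}. In each of them
$m$ is a fixed nonnegative integer, and $\G+e$ denotes $\G$ with the edge $e$
added.

\begin{dec}[Markov equivalence]\label{dc:me}
Given $m$-sparse DMGs $\G$ and $\Hh$ on the same nodes, decide whether they are
Markov equivalent.
\end{dec}

\begin{dec}[Adding a bidirected edge]\label{dc:bi}
As Decision problem~\ref{dc:me}, with $\Hh=\G+e$ for a bidirected edge $e$.
\end{dec}

\begin{dec}[Adding a directed edge]\label{dc:dir}
As Decision problem~\ref{dc:me}, with $\Hh=\G+e$ for a directed edge $e$.
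\end{dec}

\begin{thm}\label{thm:main}
Each of these problems is solvable in polynomial time for $m<m_0$ and is
coNP-complete for $m\geq m_0$, where $m_0$ is as follows.
\begin{center}\normalfont
\begin{tabular}{lcc}
\hline
 & all DMGs & DMGs with all loops\\
\hline
Markov equivalence & $4$ & $5$\\
Adding a bidirected edge & $4$ & $5$\\
Adding a directed edge & $6$ & $6$\\
\hline
\end{tabular}
\end{center}
\end{thm}

Theorem~3.7 and Corollary~3.8 of \citet{mogensen2023} give hardness for
$m\geq16$. His graphs have adjacency sparsity $8$, and the threshold for degrees
can be determined as well.

\begin{thm}\label{thm:degree}
Let $d_1,d_2\in\{0,1,\ldots\}\cup\{\infty\}$. Markov equivalence of DMGs with
indegree at most $d_1$ and outdegree at most $d_2$ is decidable in polynomial
time if $\min(d_1,d_2)\leq3$, and it is coNP-complete otherwise. It is also
decidable in polynomial time for DMGs whose only directed cycles are loops.
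\end{thm}

All these problems are in coNP, since a triple on which the graphs disagree is a
certificate. We prove the polynomial cases first and then give the reductions.

\subsection{Below the thresholds}

Fix a pair $(\G,\Hh)$ that satisfies (E1).

\begin{defn}[Balanced set]
An ancestral set $B$ containing $u$ and $v$ is \emph{balanced} for $u,v$ if
$u\bi_Bv$, if $\dis_B(u)\neq\dis_B(v)$, and if $\partial_A(u)=\partial_A(v)$ for every
ancestral $A$ with $\{u,v\}\subseteq A\subseteq B$. Its \emph{core} is
$L=\dis_B(u)\cup\dis_B(v)$. An \emph{exit} is a bidirected edge of $\G$ with
exactly one endpoint in $L$.
\end{defn}

An ancestral subset of $B$ that contains $u$ and $v$ is again balanced.

\begin{lem}\label{lem:child}
If $B$ is balanced with core $L$, then $L\subseteq\partial_B(u)=\partial_B(v)$, and
every node in one of the two districts has a child in the other.
\end{lem}

\begin{proof}
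By (E1), $u\in\partial_B(v)$ and $v\in\partial_B(u)$. Every other node of $L$ has a
sibling in its own district. This proves the inclusion. An edge between
different districts of $B$ must be directed, which gives the second statement.
\end{proof}

\begin{lem}\label{lem:search}
Fix $b$. For pairs satisfying (E1) in which every core has at most $b$ exits,
(E2) can be checked in polynomial time.
\end{lem}

\begin{proof}
Suppose that (E2) fails for $u,v$, and let $A$ be a minimal ancestral set for
which it does. By symmetry we may take
$\gamma\in\partial_A(u)\setminus\partial_A(v)$ and a walk
\[
\gamma=x_{j+1}\hd x_j\bi\cdots\bi x_0=u
\]
in $A$. Put $A_i=\an(\{v,x_0,\ldots,x_i\})$. Since (E2) fails for $A_{j+1}$, we have
$A=A_{j+1}$. If $A\neq A_0$, let $i$ be the largest index with $A_i\neq A$. The
districts of $u$ and $v$ differ in $A$ and hence in $A_i$, so $A_i$ is balanced by
the minimality of $A$. Its core $L$ contains $v,x_0,\ldots,x_i$. Therefore
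$A=\an(L\cup\{x_{i+1}\})$.

The core $L$ is the set of nodes that can be reached from $u$ or $v$ by
bidirected paths once the exits are deleted. We run through all $u,v,x\in V$ and
all sets of at most $b$ bidirected edges, compute the corresponding set $L$, and
test (E2) for $u,v$ on $\an(u,v)$ and on $\an(L\cup\{x\})$. This finds a violation
if there is one.
\end{proof}

\begin{lem}\label{lem:three}
If $\G$ has indegree at most $3$ or outdegree at most $3$, then every core has at
most $4$ exits.
\end{lem}

\begin{proof}
Count the ordered pairs of distinct nodes $y,z\in L$ with $y\hd z$. Spanning trees
of the two districts give $2(|L|-2)$ such pairs, and Lemma~\ref{lem:child} gives
$|L|$ more. An exit adds one to both the indegree and the outdegree of its
endpoint in $L$. If there are $b$ exits, then $3|L|-4+b\leq3|L|$.
\end{proof}

The next lemma needs a closer look at the core and is proved in the appendix.

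\begin{lem}\label{lem:five}
If $\Hh=\G+e$ for a directed edge $e$ and both graphs are $5$-sparse, then every
core has at most $60$ exits.
\end{lem}

\begin{proof}[Proof of the polynomial cases of Theorems~\ref{thm:main} and~\ref{thm:degree}]
By Theorem~\ref{thm:char} it suffices to test compatibility. We check (E1), and if
it holds we check (E2) by Lemma~\ref{lem:search}. When $\min(d_1,d_2)\leq3$,
Lemma~\ref{lem:three} allows this for both $(\G,\Hh)$ and $(\Hh,\G)$. That covers
$3$-sparse DMGs, and $4$-sparse DMGs with all loops. In Decision
problem~\ref{dc:dir} only $(\G,\Hh)$ has to be tested, and Lemma~\ref{lem:five}
applies when $m\leq5$. Finally, by Lemma~\ref{lem:child} a core contains a directed
cycle that is not a loop. A graph without such cycles has no cores.
\end{proof}

\subsection{At the thresholds}

We reduce from the \emph{independent transversal} problem. An instance is a set
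$S$ of \emph{options}, partitioned into nonempty classes $S_1,\ldots,S_q$ with
$q\geq1$, together with a set $F$ of ordered pairs of distinct options, called
\emph{conflicts}. An independent transversal contains one option from each class
and does not contain both members of any conflict. Deciding whether one exists is
NP-hard. To encode $3$-colorability of a graph, take a class of three options for
each vertex and three conflicts for each edge.

The construction uses two copies of a bidirected network, marked by a
\emph{sign} $\sigma\in\{+,-\}$. Each node of one copy has a child in the other, as
Lemma~\ref{lem:child} requires. Choosing an option opens a passage in both copies,
while a conflict joins the copies together. They differ only at the far end.

Some ingredients come from \citet{mogensen2023}: directed cycles that act as
Boolean variables, duplicated networks, and the node $\phi$ used for the directed
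edge. The four nodes $r_0^\pm,r_1^\pm$ below form a configuration that also appears
in an example in his Appendix~B.

\paragraph{Rails.}
For each sign there are nodes $r_i^\sigma$ at \emph{positions} $0\leq i\leq3N+3$. For
$1\leq j\leq N$, \emph{block} $j$ consists of the nodes
\[
a_j^\sigma=r_{3j+1}^\sigma,\qquad b_j^\sigma=r_{3j+2}^\sigma,\qquad p_j^\sigma=r_{3j+3}^\sigma
\]
of both signs. The nodes $p_j^\sigma$ are \emph{ports}. The blocks are divided into
consecutive \emph{segments} $0,1,\ldots,q$, whose lengths are fixed below.
Positions $0,\ldots,3$ belong to segment $0$. We include
$r_i^\sigma\bi r_{i+1}^\sigma$ whenever both nodes are in the same segment. For both
signs, the directed edges are
\begin{gather*}
r_0^\sigma\rightleftarrows r_1^{-\sigma},\qquad r_2^\sigma\to r_3^{-\sigma},\qquad
r_3^\sigma\to r_0^{-\sigma},\qquad a_1^\sigma\to r_3^{-\sigma},\\
p_j^\sigma\to b_j^{-\sigma},\quad b_j^\sigma\to a_j^{-\sigma}\quad(1\leq j\leq N),\\
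a_{j+1}^\sigma\to a_j^{-\sigma},\quad a_{j+1}^\sigma\to b_j^{\sigma}\quad(1\leq j<N).
\end{gather*}
We add one more node $x$, with the single edge $x\to b_N^+$.

\paragraph{Options.}
An option $s\in S_h$ that occurs in $n_s$ conflicts gets a directed cycle $Z_s$ on
nodes $z_{s,i}$, $0\leq i<6(1+n_s)$, in this order. The sign of $z_{s,i}$ is
$(-1)^i$. Every $z_{s,i}$ is joined by a bidirected edge to a port of its own sign
in segment $h-1$. The nodes $z_{s,0}$ and $z_{s,3}$ are also joined in this way to
ports in segment $h$. Each segment has one block for every edge attached to it,
and different edges use different blocks.

\paragraph{Conflicts.}
Assign the $n_s$ runs $z_{s,6i},\ldots,z_{s,6i+5}$, $1\leq i\leq n_s$, bijectively to
the conflicts involving $s$. Let $f=(s,t)$ be a conflict with run $i$ in $Z_s$ and
run $i'$ in $Z_t$. It gets a node $c_f$ with the four edges
\[
c_f\bi z_{s,6i},\qquad c_f\bi z_{s,6i+3},\qquad c_f\to z_{t,6i'+1},\qquad c_f\to z_{t,6i'+2}.
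\]
Thus $c_f$ has a sibling of each sign and a child of each sign.

\medskip
This defines a DMG $\G$ without loops and with $O(|S|+|F|)$ nodes. Put $u=r_0^+$
and $v=r_0^-$, and let $e_b$ be the edge $u\bi v$.

\begin{lem}\label{lem:logic}
There is an ancestral set $A\supseteq\{u,v\}$ with $\partial_A(u)\neq\partial_A(v)$ if
and only if there is an independent transversal.
\end{lem}

\begin{proof}
Let $A\supseteq\{u,v\}$ be ancestral. It contains $x$ and all rail nodes. Each
cycle $Z_s$ is contained in $A$ or disjoint from it, and in the first case we say
that $s$ is \emph{chosen}. If $t$ is chosen, then $c_{(s,t)}\in A$ for every conflict
$(s,t)$. Let $h\in\{0,\ldots,q\}$ be the largest number such that each of
$S_1,\ldots,S_h$ contains a chosen option. Let $L^\sigma$ consist of the nodes of
sign $\sigma$ in segments $0,\ldots,h$ and in the cycles of the chosen options from
$S_1,\ldots,S_h$. This set contains $r_0^\sigma$ and is connected by bidirected edges.

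If $h<q$, no option in $S_{h+1}$ is chosen. A bidirected edge from $L^\sigma$ to
$A\setminus L^\sigma$ must therefore end at a node $c_{(s,t)}\in A$ with $s$ chosen and
$s\in S_1\cup\cdots\cup S_h$. Such a node has siblings in both $L^+$ and $L^-$. If one
exists, then $u$ and $v$ are in the same district and $\partial_A(u)=\partial_A(v)$.

Otherwise $\dis_A(u)=L^+$ and $\dis_A(v)=L^-$. Every node of $L^\sigma$ has a sibling
in $L^\sigma$ and a child in $L^{-\sigma}$, so it lies in both $\partial_A(u)$ and
$\partial_A(v)$. The remaining elements of these two sets are parents of
$L^+\cup L^-$. Such a parent is a conflict node, or a node $a_j^\sigma$ in the first
block of segment $h+1$, or the node $x$. Parents of the first two kinds have a
child in each of $L^+$ and $L^-$. The node $x$ is not in $\partial_A(v)$, and it is in
$\partial_A(u)$ exactly when $h=q$.

We conclude that $\partial_A(u)\neq\partial_A(v)$ if and only if $h=q$ and $A$ contains
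no $c_{(s,t)}$ with $s$ chosen. In that case the chosen options meet every class
and contain no conflict, so there is an independent transversal. Conversely, let
$T$ be an independent transversal and put $A=\an(\{u,v\}\cup\bigcup_{s\in T}Z_s)$. The
chosen options are those in $T$. If $c_{(s,t)}\in A$, then $t\in T$ and hence
$s\notin T$. So this $A$ satisfies the condition.
\end{proof}

\begin{lem}\label{lem:insep}
In $\G$ we have $\alpha\in\In(\beta)$ if and only if either $\alpha\hd\beta$, or
$\alpha\to y\bi\beta$ for some edge $\alpha\to y$ that lies on a directed cycle.
\end{lem}

\begin{proof}
Both conditions are sufficient by Lemma~\ref{lem:aug}(c). For the converse we color
the nodes. Give $r_i^\sigma$ the color $\sigma(-1)^i$, and give $x$ the color of
$b_N^+$. For each option $t$, give $Z_t$ and all nodes $c_{(s,t)}$ the color $t$.
Directed edges join nodes of equal color, and bidirected edges join nodes of
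different colors.

A bidirected path with at least four nodes and only two colors runs along a rail.
To see this, recall that a port has at most one sibling in the cycles $Z_s$. The
bidirected edges between a rail color and an option color thus form disjoint
stars. Likewise, a node of $Z_s$ has at most one conflict node as a sibling, so the
bidirected edges between two option colors form disjoint stars. A star has no path
with four nodes.

Let $\alpha\in\In(\beta)$, and take a shortest walk
\begin{equation}\label{eq:ind}
\alpha\hd y_1\bi\cdots\bi y_l=\beta
\end{equation}
inside $\an(\alpha,\beta)$. We may assume $l\geq2$. Every $y_i$ has the color of
$\alpha$ or of $\beta$, and consecutive $y_i$ have different colors. Hence $\alpha$
and $\beta$ have different colors, the walk is a path, and each $y_i$ is an ancestor
of the endpoint whose color it has.

If the first edge is directed, then $y_1\in\an(\alpha)$. That edge then lies on a
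directed cycle, $\an(y_1)=\an(\alpha)$, and $l$ is even. For $l=2$ we are done.
In all remaining cases, the bidirected part of \eqref{eq:ind} is a two-colored path
$w_1,\ldots,w_k$ with $k\geq4$, $w_3\in\an(w_1)$, and $w_{k-2}\in\an(w_k)$. It runs along
a rail, so $r_i^\sigma\in\an(r_{i+2}^\sigma)$ for some $i$ and $\sigma$. But the only
directed edges that increase the position go from $0$ to $1$ and from $2$ to $3$.
A directed path from position $i$ therefore never gets beyond position $i+1$, a
contradiction.
\end{proof}

\begin{lem}\label{lem:sparse}
$\G$ and $\G+e_b$ are $4$-sparse.
\end{lem}

\begin{proof}
The directed cycles of $\G$ are the $Z_s$ and the two cycles
$r_0^\sigma\rightleftarrows r_1^{-\sigma}$. They are disjoint. For each node, the table
bounds the number of (I) siblings, (II) children, (III) siblings of its successor
on a directed cycle, (IV) parents, and (V) siblings that lie on a directed cycle.
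\begin{center}
\begin{tabular}{lccccc}
\hline
node & I & II & III & IV & V\\
\hline
$r_0^\sigma$ & 1&1&2&2&1\\
$r_1^\sigma$ & 2&1&1&1&1\\
$r_2^\sigma$ & 2&1&0&0&1\\
$r_3^\sigma,\ a_j^\sigma,\ b_j^\sigma$ & 2&2&0&2&0\\
$p_j^\sigma$ & 3&1&0&0&1\\
$z_{s,i}$ with $3\mid i$ & 2&1&1&1&0\\
$z_{s,i}$ with $3\nmid i$ & 1&1&2&2&0\\
$c_f$ & 2&2&0&0&2\\
$x$ & 0&1&0&0&0\\
\hline
\end{tabular}
\end{center}
By Lemma~\ref{lem:insep}, $|\Out|$ is at most I$+$II$+$III and $|\In|$ is at most
I$+$IV$+$V. Both sums are at most $4$ in every row.

Adding $e_b$ does not change ancestors. By Lemma~\ref{lem:aug}(c), it can make a new
pair $(\alpha,\beta)$ inseparable only if $u,v\in\an(\alpha,\beta)$. Then one of
$\alpha,\beta$ is in $\{r_0^+,r_1^-\}$ and the other is in $\{r_0^-,r_1^+\}$. By
Lemma~\ref{lem:insep}, these eight ordered pairs are inseparable already in $\G$.
\end{proof}

\begin{proof}[Proof of the hard cases of Theorems~\ref{thm:main} and~\ref{thm:degree}]
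Let $\Hh=\G+e_b$ and let $A$ be ancestral. From each interior node of a trek, a
directed part of the trek leads to an endpoint. No directed edge enters $A$ from
outside, so every $A$-trek is a single edge. Only $e_b$ has to be checked. It
satisfies (E1) because $u\to r_1^-\bi v$ and $v\to r_1^+\bi u$. By
Theorem~\ref{thm:char} and Lemma~\ref{lem:logic}, $\G$ and $\Hh$ are Markov equivalent if
and only if there is no independent transversal. Both are $4$-sparse, and so their
degrees are at most $4$.

Now add all loops to both graphs. This changes neither ancestors nor districts,
and it can add only $\beta$ itself to a set $\partial_A(\beta)$ or $\In(\beta)$. The graphs
become $5$-sparse. For $A\supseteq\{u,v\}$ we already had $u\in\partial_A(u)$ and
$v\in\partial_A(v)$, so the reduction remains valid. This settles
Theorem~\ref{thm:degree} and the first two rows of Theorem~\ref{thm:main}.

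For the last row, obtain $\G'$ from $\G$ by adding a node $\phi$, the edges
$\phi\bi u$ and $\phi\bi v$, and all loops. Let $e_d$ be $\phi\to v$ and put
$\Hh'=\G'+e_d$. Let $A$ be ancestral in $\G'$. The single edge $e_d$ satisfies (E1),
since $\phi\bi v$. An $A$-trek with interior nodes must enter $A$ through $e_d$. As
$\phi$ has no parents, all its interior nodes equal $\phi$, and it joins $v$ to $v$ or
to $u$. Treks from $v$ to $v$ satisfy (E1) and (E2) because $v$ has a loop. The trek
$u\bi\phi\to v$ is an $A$-trek exactly when $u,v\in A$ and $\phi\notin A$, and for such
$A$ the sets $\partial_A(u)$ and $\partial_A(v)$ are those of $\G$. As before, $\G'$ and
$\Hh'$ are Markov equivalent if and only if there is no independent transversal.

Give $\phi$ a color of its own. Since $u$ and $v$ have different colors, the proof of
Lemma~\ref{lem:insep} applies to $\G'$ without its loops. In the table, entry I for
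$r_0^\sigma$ and entry III for $r_1^\sigma$ increase by one, and $\phi$ has the row
$2,0,0,0,2$. With the loops, $\G'$ is $6$-sparse. The edge $e_d$ is parallel to
$\phi\bi v$, and it adds at most $\phi$ to a set of ancestors. If it made a new pair
$(\alpha,\beta)$ inseparable, then $\alpha\neq\beta$, and a shortest walk
\eqref{eq:ind} would have $\phi$ in its interior. The walk would then contain both $u$
and $v$, so $(\alpha,\beta)$ would be one of the eight pairs in the proof of
Lemma~\ref{lem:sparse}. Thus $\Hh'$ is $6$-sparse as well.
\end{proof}

\subsection{Implications of the hardness results}

An edge $e$ belongs to the greatest element of the Markov equivalence class of $\G$
exactly when $\G$ and $\G+e$ are equivalent. Computing the greatest element is
therefore coNP-hard already for $4$-sparse DMGs. For $3$-sparse DMGs it takes
polynomial time, by Theorem~\ref{thm:fpt} below with $k=n$.

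Under the exponential time hypothesis (ETH), $3$-colorability cannot be decided in
time subexponential in the number of vertices and edges
\citep{ipz2001}. Our reduction has linear size, which gives the following.

\begin{cor}\label{cor:eth}
Under ETH, Markov equivalence of $4$-sparse DMGs cannot be decided in time
$2^{o(n)}$.
\end{cor}

\section{Algorithms for weak equivalence}
\label{sec:weak}

Listing all conditioning sets decides $k$-weak equivalence in time $n^{O(k)}$
\citep[Section~7]{mogensen2023}. In sparse graphs, $k$ can be removed from the
exponent of $n$.

\begin{thm}\label{thm:fpt}
Let $d\geq3$ and $0\leq k\leq n$. For DMGs with outdegree at most $d$, one can decide
$k$-weak equivalence, and compute the greatest element of the $k$-weak equivalence
class of a given graph, in time $(d-2)^kn^{O(1)}$. The exponent of $n$ does not
depend on $d$ or $k$.
\end{thm}

For $d=3$ the time is polynomial even when $k$ is part of the input. For $d=4$,
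Corollary~\ref{cor:eth} shows that $2^k$ cannot be replaced by $2^{o(k)}$ under ETH.
The proof finds separators as vertex cuts, as \citet{tian1998} do for
$d$-separation.

\begin{proof}
An \emph{obstruction} for $(\G,\Hh)$ consists of a node $v$, a set $C$ with
$|C|\leq k$, and a path $P$ in $\G$ from a node $\gamma$ to a node $u$. The path is
either trivial, with $j=0$, or has the form
\[
\gamma\hd c_j\bi\cdots\bi c_1=u .
\]
With $A=\an(P\cup\{v\})$, we require that
$\{c_1,\ldots,c_j\}\subseteq C\subseteq A\setminus\{\gamma\}$ and that $C$ cuts $v$ from
$\gamma$ in $A$. We also require $u\hd_Av$ if $j=0$, and $u\bi_Av$ if $j\geq1$. If these
requirements hold for a larger ancestral set, we get an obstruction by shrinking
that set to $A$ and replacing $C$ by $C\cap A$.

An obstruction rules out $k$-weak equivalence. Indeed, $\gamma\not\conn_Cv$ in $\G$ by
Lemma~\ref{lem:aug}(a). If $j=0$, the trek gives $\gamma\conn_Cv$ in $\Hh$. If $j\geq1$,
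then $\gamma\conn_Cu$ in $\G$. Equivalence would give the same in $\Hh$, and appending
the trek would give $\gamma\conn_Cv$ in $\Hh$.

Conversely, suppose that a connection with $|C|\leq k$ holds in $\Hh$ but not in $\G$,
and apply Lemma~\ref{lem:local}. Case (1) gives an obstruction with $j=0$. In case (2),
$\partial_A(u)$ is a clique, so $C$ cuts $v$ from every node of
$\partial_A(u)\setminus C$. Choose such a node $\gamma$ for which the path $P$ inside $A$ is
shortest. Then all $c_i$ are in $C$, and we again get an obstruction. The graphs are
thus $k$-weakly equivalent if and only if neither $(\G,\Hh)$ nor $(\Hh,\G)$ has an
obstruction.

Take an obstruction with $j$ minimal. We claim that each $c=c_i$ has at most $d-1$
siblings. If $C\setminus\{c\}$ cut $v$ from $c$ in $A$, the part of $P$ from $c$ to $u$
would give a shorter obstruction. So there is a path in $\G_A^a$ from $c$ to
$\partial_A(v)$ that meets $C$ only in $c$. Put $D=\dis_A(u)$. We have $v\notin D$, since
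$\gamma\in\partial_A(u)\setminus\partial_A(v)$. If the path is trivial, then
$c\in\partial_A(v)$. Otherwise its second node is outside the clique
$\partial_A(u)\cup D$, because that clique contains $\gamma$ and $C$ cuts $v$ from
$\gamma$. In both cases $c\in\partial_A(\delta)$ for some $\delta\in A\setminus D$. Hence
$c\hd w$ for some $w\in A\setminus D$. This $w$ is not a sibling of $c$, and the claim
follows.

It therefore suffices to list the bidirected paths with at most $k$ nodes in which
every node has at most $d-1$ siblings. After the first two nodes there are at most
$d-2$ choices at each step, so there are at most $kn^2(d-2)^k$ such paths. For each of
them, and for $j=0$, we try all $\gamma$ and $v$ and test for the edge from $\gamma$ and
for the trek. To find a smallest $C$, join a new node to all of $\partial_A(v)$ in
$\G_A^a$, delete $c_1,\ldots,c_j$, and compute a minimum vertex cut between $\gamma$ and
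the new node, if there is one. Each trial takes polynomial time.

Every $k$-weak equivalence class has a greatest element
\citep[Theorem~5.8]{mogensen2023}. Since adding edges only removes separations, the
greatest element for $\G$ consists of the edges $e$ such that $\G+e$ is $k$-weakly
equivalent to $\G$. To test this we only look for obstructions for $(\G,\G+e)$, which
uses the degree bound on $\G$ alone.
\end{proof}

Without a degree bound, the running time $n^{O(k)}$ is essentially best possible.

\begin{thm}\label{thm:w1}
Deciding $k$-weak equivalence of DMGs is coW[1]-hard with parameter $k$. Under ETH it
cannot be done in time $g(k)n^{o(k)}$ for any computable function $g$.
\end{thm}

\begin{proof}
The independent transversal problem, also called multicolored independent set, is
W[1]-hard with parameter $q$. Under ETH it has no algorithm with running time
$g(q)|S|^{o(q)}$ \citep[Chapters~13 and~14]{cygan2015}. Given an instance, add a class
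$S_0=\{r\}$. Let $\G$ have a node $x$, nodes $s^+\rightleftarrows s^-$ for each
$s\in S\cup S_0$, and all loops. Add $x\to s^+$ for $s\in S_q$. Add
$s^\sigma\bi t^\sigma$ when $s$ and $t$ are in consecutive classes, and add all four edges
$s^\sigma\bi t^\tau$ for each conflict $(s,t)$. Put $u=r^+$, $v=r^-$,
$\Hh=\G+(u\bi v)$, and $k=2q+2$.

If $T$ is an independent transversal, let $C=\{s^+,s^-:s\in T\cup S_0\}$. Then $|C|=k$,
and $C\cup\{x\}$ is ancestral in both graphs. By Lemma~\ref{lem:aug}(b), $x\conn_Cv$ holds
in $\Hh$ but not in $\G$.

Conversely, suppose that the graphs are not $k$-weakly equivalent, and hence not Markov
equivalent. All $A$-treks are single edges, and (E1) holds. By Theorem~\ref{thm:char},
$\partial_A(u)\neq\partial_A(v)$ for some ancestral $A\supseteq\{u,v\}$. The districts of $u$
and $v$ are then distinct, and changing all signs interchanges them. They contain no
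edge arising from a conflict, since $s^+\bi t^+\bi s^-$ would join them. So they are
$\{s^+:s\in T\}$ and $\{s^-:s\in T\}$ for a set $T$ without conflicts. The sets
$\partial_A(u)$ and $\partial_A(v)$ can differ only in $x$, so $T$ meets $S_q$. As the
districts are connected, $T$ meets every class and contains an independent transversal.
\end{proof}

\section{Discussion}
\label{sec:disc}

The threshold for Markov equivalence has a simple explanation. A bidirected edge between
two districts goes unnoticed only if every node of each district has a child in the
other. These edges, together with those that hold the districts together, already
require an average degree close to three. With degree three there is almost no room for
branching, and one more unit of degree is enough to encode an NP-hard search.

Neither sparsity nor a bound on the conditioning sets gives fixed-parameter tractability
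alone, under the usual complexity assumptions, but together they do. We do not know
whether the base $d-2$ in Theorem~\ref{thm:fpt} is optimal for $d\geq4$. Our lower bounds
concern computation time, and they do not determine how many independence tests are
needed to learn a sparse graph.

\appendix

\section{Proofs and lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:aug}]
(a) On a $\mu$-connecting walk, every noncollider is an ancestor of a collider or of an
endpoint. The walk therefore stays in $A$. Divide it at its noncolliders. The two ends of
each piece lie in a common set $\partial_A(\delta)\cup\{\delta\}$, and the last piece starts in
$\partial_A(\beta)$. So $C$ does not cut $\beta$ from $\alpha$.

Conversely, let $A=\an(C\cup\{\alpha,\beta\})$, and suppose that a path in $\G_A^a-C$ leads
from $\alpha$ to $\partial_A(\beta)$. Replace each of its edges by a walk in $A$ without
noncolliders, and append such a walk ending with a head at $\beta$. This gives a nontrivial
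walk in $A$ with no noncollider in $C$. Call a collider \emph{closed} if it is not in
$\an(C)$. Directed paths starting at a closed collider avoid $C$. If some closed collider is
an ancestor of $\alpha$, take the last one, and replace the walk up to it by the reverse of a
directed path from it to $\alpha$. The remaining closed colliders are ancestors of $\beta$. If
there are any, take the first, and replace the walk after it by a directed path to $\beta$.
Either path may be trivial. The resulting walk is $\mu$-connecting.

(b) Apply (a) with $C=A\setminus\{\alpha\}$. Only the trivial path avoids $C$.

(c) If $\alpha\in\In(\beta)$, apply (b) with $A=\an(\alpha,\beta)$. Conversely, if
$\alpha\in\partial_{\an(\alpha,\beta)}(\beta)$, then no set cuts $\beta$ from $\alpha$ in any
ancestral set, and (a) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:five}]
Recall that (E1) is assumed. We use Lemma~\ref{lem:aug}(c) throughout. Let $B$ be balanced
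for $u,v$, and put $D=\dis_B(u)$, $D'=\dis_B(v)$, and $L=D\cup D'$. Every node has at most
five parents and at most five siblings. If $D$ or $D'$ has at most two nodes, then
$|L|\leq12$ by Lemma~\ref{lem:child}, and there are at most $60$ exits. So assume
$|D|,|D'|\geq3$.

Take a $B$-trek between $u$ and $v$ with heads at both ends. It has interior nodes, since
$D\neq D'$. At least one of its end edges is directed, as there are no colliders. A directed
end edge enters $B$ from outside, so it is $e$. After interchanging $u$ and $v$ if necessary,
the trek is
\[
u\bi\psi\to\cdots\to\phi\to v ,
\]
where $e$ is the last edge and $\psi,\phi\notin B$, possibly with $\psi=\phi$. Applying (E1) to
$e$ and to $v\leftarrow\phi\to v$ gives $\phi,v\in\In(v)$. Also
$\psi\in\In(u)\cap\Out(u)$. Let $L_0$ be the core of the balanced set $A_0=\an(u,v)$.

\medskip\noindent\emph{Step 1: one of $u,v$ is an ancestor of the other.}
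Suppose not. By Lemma~\ref{lem:child}, $u$ has a child $u'\in\dis_{A_0}(v)$. It is not an
ancestor of $v$, so $\an(u')=\an(u)$. Likewise $v$ has a child $v'\in\dis_{A_0}(u)$ with
$\an(v')=\an(v)$. The set $Q=\{u,u',v,v'\}$ has four elements. Lemma~\ref{lem:child} also
shows that
\begin{equation}\label{eq:mutual}
\alpha\in\In(\beta)\cap\Out(\beta)\quad\text{if }\alpha,\beta\in L_0,\ \an(\alpha)=\an(u),\ \an(\beta)=\an(v).
\end{equation}
Let $w\neq v$ be the predecessor of $v$ on a directed cycle through $v$ and $v'$. By
$5$-sparsity,
\[
\In(v)=\{v,w,u,u',\phi\}.
\]
Since $|D|,|D'|\geq3$, there are $y\in D\setminus Q$ and $y'\in D'\setminus Q$ with siblings in
$Q$. The set $\Out(v)$ contains $Q$ and all siblings of $v$ and $v'$. The set $\Out(u)$
contains $u',v,v',\psi$ and all siblings of $u$ and $u'$. Hence $\Out(v)$ consists of $Q$ and
one of $y,y'$, while $\Out(u)$ consists of $u',v,v',\psi$ and the other one.

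If $u\in\an(\phi)$, then all of $A_0$ consists of ancestors of $v$ in $\Hh$. In $\Hh$, the
node $v$ is then inseparable from the six nodes in $Q\cup\{y',\phi\}$, which is impossible. So
$u,u'\notin\an(\phi,v)$. Now $\phi\in\In(v)$, and $\phi$ is not a parent of $v$ in $\G$ because
$\phi\notin B$. It follows that $v$ has a sibling $z\in\an(\phi,v)$. This sibling is not in
$D$, and so $z\notin Q\cup\{y\}$. From $z\in\Out(v)$ we get $z=y'$, and from $z\in\In(v)$ we
then get $z=w$. Thus $z\in L_0$ and $\an(z)=\an(v)$. By \eqref{eq:mutual}, $y'$ lies in
$\Out(u)$ as well as in $\Out(v)$, a contradiction.

\medskip\noindent\emph{Step 2: the neighborhood of $u$ and $v$.}
Choose $o\in\{u,v\}$ with $\an(o)=A_0$. Let $M$ consist of $L_0$ and its siblings in $B$. Each
$y\in M$ lies in the core of the balanced set $\an(y,o)$, so $M\subseteq\In(o)$ by
Lemma~\ref{lem:child}. As $\In(o)$ also contains $\phi$ or $\psi$, we have $|M|\leq4$. Both $D$
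and $D'$ are connected and have at least three nodes. This forces $L_0=\{u,v\}$, and each of
$u,v$ has exactly one sibling in $B$, which lies outside $A_0$. Lemma~\ref{lem:child} gives
$u\rightleftarrows v$. We may therefore also take $o=u$, and so $u\in\In(u)$.

\medskip\noindent\emph{Step 3: the core is almost a ladder.}
A \emph{ladder} consists of bidirected paths $u=s_0,\ldots,s_i$ in $D$ and
$v=s_0',\ldots,s_i'$ in $D'$, with joint node set $\Lambda$, such that
\[
s_j\rightleftarrows s_j'\quad(j\leq i),\qquad
\In(s_j)\cup\In(s_j')\subseteq\Lambda\cup\{\phi,\psi\}\quad(j<i).
\]
Step 2 gives a ladder with $i=0$. Take a longest one. For $j<i$, all parents of $s_j$ and
$s_j'$, and all their siblings in $B$, belong to $\Lambda$. In particular
$\an(\Lambda)=\Lambda\cup\an(s_i)$.

Suppose that neither $D$ nor $D'$ is contained in $\Lambda$. Then $s_i$ has a sibling
$y\in D\setminus\Lambda$, and $s_i'$ has a sibling $y'\in D'\setminus\Lambda$. We claim that these
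siblings are unique and lie outside $\an(\Lambda)$. For $i=0$ this is Step 2. For $i\geq1$,
sparsity gives
\[
\Out(s_i)=\{s_{i-1},s_{i-1}',s_i',y,y'\},\qquad \Out(s_i')=\{s_{i-1},s_{i-1}',s_i,y,y'\}.
\]
This proves uniqueness, and it shows that neither $s_i$ nor $s_i'$ is inseparable from itself.
A node with a sibling among its ancestors is inseparable from itself. Thus
$y,y'\notin\an(s_i)=\an(s_i')$, as claimed.

The set $A=\an(\Lambda\cup\{y\})$ is balanced, so $y$ has a child $w\in\dis_A(v)$. Since
$y\notin\an(\Lambda)$, we have $w\notin\an(\Lambda)$ and hence $\an(w)=\an(y)$. A bidirected path
in $A$ from $w$ to $v$ first enters $\Lambda$ through $y'\bi s_i'$. Until then it lies in
$A\setminus\Lambda\subseteq\an(y,s_i')$. Therefore $y,w\in\In(s_i')$. The set $\In(s_i')$ contains
$y,y',s_i$ and two further nodes, namely $s_{i-1},s_{i-1}'$ if $i\geq1$ and $v,\phi$ if $i=0$.
These are all its elements, and since $w\in D'\setminus\Lambda$ we get $w=y'$. So $y\to y'$.

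The same argument with the districts interchanged, and with $u,\psi$ in place of $v,\phi$,
gives $y'\to y$ and $\In(s_i)\subseteq\Lambda\cup\{y,y',\psi\}$. Then $y$ and $y'$ extend the
ladder, a contradiction.

One of the districts is therefore contained in $\Lambda$. Every node of $L\setminus\Lambda$ has a
child in that district, and this child can only be the last node of its path. Hence
$|L\setminus\Lambda|\leq5$. Each exit has an endpoint in
$(L\setminus\Lambda)\cup\{s_i,s_i',\phi,\psi\}$, so there are at most $45$ exits.
\end{proof}

\end{document}
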